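\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\AA{\mathbb A}
\def\Bar{\mathbb B}
\def\coBar{\mathbb B^\vee}
\def\Ch{Ch}
\def\PP{\mathcal P}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Bar-cobar duality, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N70, 18M70, 18G35}

\begin{abstract}
Hoffbeck and Moerdijk proved that the bar and cobar constructions between
presheaves and copresheaves of chain complexes on a category of trees are
inverse to each other up to quasi-isomorphism. We give a simpler proof. We
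show that the bar construction is an iterated mapping cone and the cobar
construction an iterated mapping fibre, with one step for each possible inner
edge. The theorem then reduces to the case of a single chain map.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give a simple proof of the duality theorem of
Hoffbeck and Moerdijk \cite[Theorem 8.1]{HM}, which underlies their Koszul
duality for linear infinity-operads. The theorem concerns a category $\AA$ of
trees, a bar construction $\Bar$ taking presheaves of chain complexes on $\AA$
to copresheaves, and a left adjoint cobar construction $\coBar$. It says that
the unit $Y\to\Bar\coBar Y$ and the counit $\coBar\Bar M\to M$ are
quasi-isomorphisms, with no hypothesis on $Y$ or $M$.

Here is the idea. A tree with given leaves is a subset of a finite set $V$ of
possible inner edges. If we put the zero complex at the subsets which are not
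trees, a presheaf becomes a cube of complexes. We will see that, up to a
suspension, $\Bar$ takes the mapping cone in each direction of this cube in
turn, and $\coBar$ takes the mapping fibres in the opposite order. Cone and
fibre cancel up to quasi-isomorphism, and therefore so do $\Bar$ and $\coBar$.

The proof in \cite{HM} arranges $\Bar\coBar Y$ as a double complex indexed by
pairs of composable extensions of trees, contracts its rows by a homotopy, and
passes to the total complex. The argument is then applied again to a section
of the counit. The proof below has no double complex, filtration or
contracting homotopy. Its only homological tool is the long exact sequence
(with the five lemma), and its only acyclic complex is the cone of an
isomorphism. The same induction shows that the unit and counit are chain maps
and define an adjunction, so twisting cocycles are not needed either. We take
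only the definitions from \cite{HM}.

For strict operads the duality is due to Getzler-Jones \cite{GJ} and
Ginzburg-Kapranov \cite{GK}. That edge contractions form cubes is central to
the approach through the Boardman-Vogt resolution in Berger-Moerdijk \cite{BM}
and Ching \cite{C}, and to the Koszulness results of Livernet \cite{L} and
Kaufmann-Ward \cite{KW}. A link with Verdier duality is made in \cite{GK} and
by Lazarev-Voronov \cite{LV}, and Curry \cite{Cu} proves a closely related
derived equivalence between cellular sheaves and cosheaves. The duality for a
larger category of trees in \cite{HM2} is not treated here.

The method itself is borrowed from stable homotopy theory, where it is well
known that iterated cofibres and iterated fibres are inverse operations on
cubes; see Beckert-Groth \cite{BG} and Beckert \cite{B}. Our contribution is
the observation that, after extension by zero, the functors, unit and counit
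of \cite{HM} are exactly such an iteration, signs included.

\section{Definitions}\label{S:Def}

Let $\Ch$ be the category of possibly unbounded chain complexes of modules
over a commutative ring. Presheaves and copresheaves take values in $\Ch$, and
a map between them is a quasi-isomorphism if all its components are. The
shifts $sA$ and $s^{-1}A$ of a complex have differentials
$\partial s^{\pm1}a=-s^{\pm1}\partial a$, and we identify
$ss^{-1}A=A=s^{-1}sA$.

The objects of $\AA$ are the finite rooted trees in which every vertex has at
least two inputs. A morphism $S\to T$ is an isomorphism from $S$ to a tree
obtained by contracting inner edges of $T$. As is customary (see for instance
\cite{CS}), we name an edge by the set of leaves above it. A tree with set of
leaves $L$ is then given by its set of inner edges, which is a subset $T$ of
\[
V(L)=\{e\subset L : 2\le |e|<|L|\}
\]
any two members of which are nested or disjoint. Contracting an edge removes
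it from $T$. Thus a morphism $S\to T$ is a bijection $\pi$ between the sets of
leaves with $\pi(S)\subseteq T$, that is, a relabelling followed by an
inclusion. Notice that \emph{every subset of a tree is a tree}.

\begin{notation}
Throughout, $M$ is a presheaf and $Y$ is a copresheaf. For $S\subseteq T$ we
write $x\mapsto x|_S$ for the map $M(T)\to M(S)$, and $y\mapsto y|^T$ for
$Y(S)\to Y(T)$. We abbreviate $T\cup\{e\}$ and $T\setminus\{e\}$ to $T+e$ and
$T-e$. The word $t=t_1\ldots t_p$ always denotes an enumeration of $T$, and
$t'$ one of $T'$.
\end{notation}

As graded modules, the bar and cobar constructions are the finite sums
\[
\Bar M(S)=\bigoplus_{T\supseteq S}s^{|T|+1}M(T),\qquad
\coBar Y(S)=\bigoplus_{T\supseteq S}s^{-|T|-1}Y(T).
\]
We write their elements as $[t;x]$ and $\langle t;y\rangle$, for $x\in M(T)$
and $y\in Y(T)$, with the rule that permuting $t$ multiplies the element by
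the sign of the permutation. The differentials are
\begin{align}
\partial[t;x]&=(-1)^{p+1}[t;\partial x]
 +\sum_{t_j\notin S}(-1)^{j-1}[t_1\ldots\widehat{t_j}\ldots t_p;\,x|_{T-t_j}],
 \label{E:bar}\\
\partial\langle t;y\rangle&=(-1)^{p+1}\langle t;\partial y\rangle
 +\sum_{e\notin T}\langle te;\,y|^{T+e}\rangle,
 \label{E:cobar}
\end{align}
where the last sum is over those $e$ for which $T+e$ is a tree. For
$S\subseteq S'$, the map $\Bar M(S)\to\Bar M(S')$ is the projection and
$\coBar Y(S')\to\coBar Y(S)$ is the inclusion. A relabelling acts on both
entries of an element.

The unit $\eta:Y\to\Bar\coBar Y$ and the counit $\varepsilon:\coBar\Bar M\to M$
are given at a tree $S$ by
\begin{equation}\label{E:unit}
\eta(y)=\sum_{T\supseteq S}[t;\langle t;y|^T\rangle],\qquad
\varepsilon\langle t;[t';x]\rangle=
\begin{cases}
x|_S&\text{if }t'=t,\\
0&\text{if }T'\ne T.
\end{cases}
\end{equation}
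The first sum has one term for each $T$, which does not depend on the choice
of $t$. The appendix matches these formulas with the notation of \cite{HM}.

\section{Cones and fibres}\label{S:Cones}

We begin with a single chain map. For $f:A_1\to A_0$ and $g:Z_0\to Z_1$, put
\begin{align*}
\Cone(f)&=A_0\oplus sA_1,
 &\partial(a+sb)&=\partial a+fb-s\partial b,\\
\Fib(g)&=Z_0\oplus s^{-1}Z_1,
 &\partial(y+s^{-1}z)&=\partial y-s^{-1}(gy+\partial z).
\end{align*}
The projection and the inclusion define two functors on arrows,
\[
Cf=\big(\Cone(f)\to sA_1\big),\qquad Fg=\big(s^{-1}Z_1\to\Fib(g)\big).
\]
We give $\Cone(f)$ and $\Fib(g)$ the index $0$, so $C$ turns arrows $1\to0$
into arrows $0\to1$, and $F$ does the reverse. By the long exact sequence and
the five lemma, $C$ and $F$ preserve quasi-isomorphisms of arrows. The
following lemma is the classical property of the mapping cylinder and its
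dual.

\begin{lemma}\label{L:arrow}
There are natural quasi-isomorphisms of arrows $\kappa:FCf\to f$ and
$u:g\to CFg$. In index $1$ they are identities, and in index $0$ they are
\begin{align*}
\kappa&:A_0\oplus sA_1\oplus A_1\to A_0,&\kappa(a,sb,c)&=a+fc,\\
u&:Z_0\to Z_0\oplus s^{-1}Z_1\oplus Z_1,&u(y)&=(y,0,gy).
\end{align*}
\end{lemma}

\begin{proof}
The arrow $FCf$ is the inclusion of the third summand and $CFg$ is the
projection onto it. The differentials are
\begin{align*}
\partial(a,sb,c)&=(\partial a+fb,\,-s\partial b,\,\partial c-b),\\
\partial(y,s^{-1}z,w)&=(\partial y,\,s^{-1}(w-gy-\partial z),\,\partial w).
\end{align*}
So $\kappa$ and $u$ are chain maps, and maps of arrows. Now $\kappa$ is a
retraction of the inclusion of $A_0$, whose cokernel is $\Cone(-id_{A_1})$,
and $u$ is a section of the projection onto $Z_0$, whose kernel is
$\Cone(id_{s^{-1}Z_1})$. Both are cones of isomorphisms, hence acyclic.
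\end{proof}

Being natural, all of this applies objectwise to arrows between copresheaves.

\section{Bar and cobar constructions on a cube}\label{S:Cube}

Let $V$ be a finite set and $\PP(V)$ its poset of subsets. The formulas of
Section~\ref{S:Def} make sense for presheaves and copresheaves on $\PP(V)$, on
reading ``subset of $V$'' for ``tree''. We denote the results by $\Bar_V$,
$\coBar_V$, $\eta_V$ and $\varepsilon_V$. For $V=\emptyset$ they are $s$,
$s^{-1}$ and two identity maps.

Otherwise, choose $v\in V$ and let $W=V-v$. A presheaf $M$ on $\PP(V)$ is the
same as an arrow $M_1\to M_0$ of presheaves on $\PP(W)$, where $M_0(T)=M(T)$
and $M_1(T)=M(T+v)$. Likewise, a copresheaf $Y$ is an arrow $Y_0\to Y_1$. We
let $\Bar_W$ and $\coBar_W$ act on arrows by functoriality.

\begin{prop}\label{P:step}
There are natural identifications
\[
\Bar_V=C\,\Bar_W,\qquad \coBar_V=\coBar_W F,
\]
under which $\eta_V$ and $\varepsilon_V$ are the composites
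\begin{gather*}
Y\xrightarrow{\ u\ }CFY\xrightarrow{\ C\eta_W\ }C\,\Bar_W\coBar_W FY,\\
\coBar_W FC\,\Bar_WM\xrightarrow{\ \coBar_W\kappa\ }\coBar_W\Bar_WM
\xrightarrow{\ \varepsilon_W\ }M.
\end{gather*}
\end{prop}

\begin{proof}
Let $S$, $T$ and $T'$ denote subsets of $W$. Whenever $v$ occurs in an
enumeration, we move it to the front and read it as a shift:
\begin{align*}
[t;x]&=[t;x]_W, & [vt;x]&=s[t;x]_W,\\
\langle t;y\rangle&=\langle t;y\rangle_W,
 & \langle vt;y\rangle&=\langle t;s^{-1}y\rangle_W.
\end{align*}
At the object $S$ both columns occur, and at $S+v$ only the right one does.
This identifies the graded modules, and the projections and inclusions between
them.

Consider the differentials. For $[t;x]$ there is nothing to check. In
\eqref{E:bar} for $[vt;x]$, the term deleting $v$ is $[t;x|_T]$ (it is absent
at $S+v$), and the initial $v$ changes the sign of every other term. This is
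the differential of the cone. In \eqref{E:cobar} for $\langle t;y\rangle$, the
term $e=v$ is
\[
\langle tv;y|^{T+v}\rangle=(-1)^{p+1}\langle t;-s^{-1}y|^{T+v}\rangle_W,
\]
so it replaces $\partial y$ by the differential of $y$ in the fibre. For
$\langle vt;y\rangle$, the initial $v$ changes only the sign of $\partial y$,
as does $s^{-1}$.

For $y\in Y(S)$ we have $u(y)=y+s(s^{-1}y|^{S+v})$, which $C\eta_W$ sends to
\[
\sum_{S\subseteq T\subseteq W}
\Big([t;\langle t;y|^T\rangle]+[vt;\langle vt;y|^{T+v}\rangle]\Big)=\eta_V(y).
\]
At $S+v$ the map $u$ is the identity, and both sides consist of the second
terms only.

Finally, the three summands in the source of $\kappa$ correspond to the
elements
\[
\langle t;[t';x]\rangle,\qquad\langle t;[vt';x]\rangle,\qquad
\langle vt;[vt';x]\rangle
\]
of $\coBar_V\Bar_VM(S)$. The map $\coBar_W\kappa$ sends them to
$\langle t;[t';x]\rangle$, $0$ and $\langle t;[t';x|_{T'}]\rangle$, and
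applying $\varepsilon_W$ gives the values of $\varepsilon_V$ in
\eqref{E:unit}. At $S+v$ only the third kind occurs, $\kappa$ is the identity,
and both sides are $\varepsilon_W$ for $M_1$.
\end{proof}

In particular, by induction on $|V|$, the formulas do define complexes,
functors and natural chain maps.

\section{Duality theorem}\label{S:Duality}

We now return to trees.

\begin{theorem}[Hoffbeck-Moerdijk]
Let $M:\AA^{op}\to\Ch$ and $Y:\AA\to\Ch$ be arbitrary functors. Then
$\eta:Y\to\Bar\coBar Y$ and $\varepsilon:\coBar\Bar M\to M$ are
quasi-isomorphisms.
\end{theorem}

\begin{proof}
The formulas are invariant under relabelling, so we may fix the set of leaves
$L$. Put $V=V(L)$, and extend $M$ and $Y$ to $\PP(V)$ by zero on the subsets
which are not trees. No superset of such a subset is a tree. Hence the
extensions are functors, and extension by zero turns $\Bar$, $\coBar$, $\eta$,
$\varepsilon$ into $\Bar_V$, $\coBar_V$, $\eta_V$, $\varepsilon_V$.

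It therefore suffices to show, for every finite set $V$, that $\eta_V$ and
$\varepsilon_V$ are quasi-isomorphisms and that $\coBar_V$ preserves
quasi-isomorphisms. This is clear for $V=\emptyset$. Suppose it holds for
$W=V-v$. By Proposition~\ref{P:step},
\[
\eta_V=C\eta_W\circ u,\qquad
\varepsilon_V=\varepsilon_W\circ\coBar_W\kappa,\qquad
\coBar_V=\coBar_WF.
\]
Since $u$ and $\kappa$ are quasi-isomorphisms, and $C$ and $F$ preserve
quasi-isomorphisms, it holds for $V$.
\end{proof}

\begin{remark}
The proof does not use that $\eta$ and $\varepsilon$ define an adjunction, but
this too follows from the case of one arrow. Indeed, $u$ and $\kappa$ satisfy
the triangle identities. In index $1$ this is trivial, and in index $0$ the
composites $C\kappa\circ u$ and $\kappa\circ Fu$ are
\begin{gather*}
a+sb\mapsto(a,sb,0)+sb\mapsto a+sb,\\
y+s^{-1}z\mapsto(y,\,ss^{-1}gy,\,s^{-1}z)\mapsto y+s^{-1}z.
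\end{gather*}
So $F$ is left adjoint to $C$, and Proposition~\ref{P:step} exhibits $\eta_V$
and $\varepsilon_V$ inductively as the unit and counit of a composite
adjunction. Extension by zero then gives the triangle identities on $\AA$.
\end{remark}

\section*{Appendix: Comparison of notation}

We check that Section~\ref{S:Def} reproduces the definitions of
\cite[Sections 5--7]{HM}. Numbering and conventions are those of the arXiv
version.

There, the values of $\Bar M$ and $\coBar Y$ at $S$ are coinvariants of a sum,
or invariants of a product, over morphisms $\alpha:S\to T$ together with
enumerations $d$ of the inner edges of $S$ and $e$ of the other inner edges of
$T$. Each $\alpha$ is isomorphic under $S$ to exactly one inclusion
$S\subseteq T$, by exactly one isomorphism, and permutations act freely on
enumerations. So invariants and coinvariants both reduce to one summand for
each $T\supseteq S$, and the dictionary is
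\[
(\alpha,d|e,sx)=[de;x],\qquad(\alpha,d|e,s^{-1}y)=\langle de;y\rangle.
\]
The external differentials become the sums in \eqref{E:bar} and
\eqref{E:cobar}; for the latter, use the form given in \cite[Remark 6.2]{HM}.
The internal differentials carry the sign $(-1)^p$ and act on $sM$ and
$s^{-1}Y$, which accounts for our $(-1)^{p+1}$.

The unit and counit are displayed after \cite[Proposition 7.1]{HM} as
\begin{gather*}
\eta_S(y)_{\alpha,d|e}=s(id_T,de|-,s^{-1}\alpha_*y),\\
\varepsilon_S(\alpha,d|e,s^{-1}\omega)=\alpha^*(s^{-1}\omega_{id_T,de|-}),
\end{gather*}
and these become \eqref{E:unit}. (A second expression for $\eta$ given there
shows only the term $T=S$. The other terms are needed for $\eta$ to be a chain
map, just as the entry $gy$ is needed in Lemma~\ref{L:arrow}.)

\end{document}
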